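\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\trdeg}{trdeg}
\numberwithin{equation}{section}

\begin{document}

\title[Integral closures of coherent domains]{On integral closures of coherent domains and the size of the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vasconcelos asked whether the integral closure of a one-dimensional coherent domain is a Pr\"ufer domain, and Tran, Vo, and Nguyen recently found a counterexample. Geroldinger, Kim, and Loper had asked whether the classical non-Pr\"ufer domain $D=k+Yk(X)[Y]_{(Y)}$ can be excluded as such a closure. We settle their problem for every field $k$: the domain $D$ is the integral closure of a coherent domain if and only if $k$ is countable. The same holds when $k(X)$ is replaced by any proper extension of transcendence degree at most $\aleph_1$ in which $k$ is algebraically closed. The obstruction is a dimension inequality, which we prove for all coherent local domains with uncountable residue field. It also shows that Vasconcelos's question has a positive answer if the residue fields are uncountable and the integral closure is a Mori domain.
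\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A commutative ring is coherent if all its finitely generated ideals are finitely presented. Noetherian domains and Pr\"ufer domains are coherent. By the Krull--Akizuki Theorem, the integral closure of a one-dimensional Noetherian domain is a Dedekind domain, and Vasconcelos asked whether the integral closure of a one-dimensional coherent domain is a Pr\"ufer domain (\cite[Problem~65]{CG00}). In 2026, Tran, Vo, and Nguyen \cite{TVN26} showed that it need not be. Kim \cite{Ki26} proved that their example is a Gorenstein Pr\"ufer domain, and Tran \cite{Tr26} found a divisorial domain whose integral closure is not Pr\"ufer. The main theorems of these papers do not prescribe the integral closure, so one is left to ask which domains occur.

The standard example of a one-dimensional integrally closed local domain that is not Pr\"ufer is
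\[
D=k+Yk(X)[Y]_{(Y)},
\]
where $k$ is a field. Guerrieri and Loper \cite{GL21} showed that in such domains the intersection of two incomparable principal ideals is never finitely generated, and they suggested that such domains might never be integral closures of coherent domains. In their survey of long-term problems, Geroldinger, Kim, and Loper ask whether this can be proved for $D$ (\cite[Section~6, Problem~6]{GKL25}). To our knowledge, this has not been decided for any field $k$. We show that \emph{$D$ is the integral closure of a coherent domain if and only if $k$ is countable} (Theorem~\ref{thm:main}).

Section~\ref{sec:uncountable} deals with uncountable residue fields, in any dimension. We prove that a coherent local domain with uncountable residue field satisfies the dimension inequality with respect to every Noetherian local overring that dominates it (Theorem~\ref{thm:inequality} and Corollary~\ref{cor:noetherian}). For Noetherian base rings this is classical (\cite{Ab56} and \cite[Theorem~15.5]{Ma86}). It follows that Vasconcelos's question has a positive answer if the residue fields are uncountable and the integral closure is locally strongly primary (Corollary~\ref{cor:vasconcelos}). A similar dependence on the size of a field is known from Roitman's work on polynomial rings over Mori domains (\cite{Ro89,Ro90}).

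In Section~\ref{sec:countable} we construct coherent domains with prescribed integral closure over every countable field. The method is adapted from Geroldinger, Gotti, and Tringali \cite[Example~3.11 and Theorem~3.12]{GGT21}, who realize Puiseux valuation monoids as closures of strongly primary monoids. They take a union of layers along a divisibility chain and admit each layer only above a threshold. The closure does not depend on the thresholds, so these can be used to control the arithmetic, and unbounded growth makes the conductor empty. We likewise admit one generator at a time, in degrees that form a divisibility chain, and only after raising its numerator beyond a threshold set by its denominator. The integral closure comes out as prescribed, while modulo $Y$ each step merely truncates one variable and adds another. Since the resulting domain is primary, coherence can be tested at the single element $Y$, as strong primariness is in \cite[Lemma~2.2]{GGT21}.

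\section{Background on coherent and primary domains}\label{sec:background}

\subsection{General notation}
Rings are commutative with identity, $\N$ is the set of positive integers, and finite sets are countable. An \emph{overring} of a domain $R$ is a ring between $R$ and its quotient field, and $\overline R$ denotes the integral closure of $R$ in that field. Local rings need not be Noetherian, and $\kappa(R)$ is the residue field of a local ring $R$. A local ring $(T,\mathfrak n)$ \emph{dominates} a local subring $(R,\m)$ if $\mathfrak n\cap R=\m$. A sequence $z_1,\dots,z_s$ is \emph{weakly regular} on a module $M$ if each $z_i$ acts injectively on $M/(z_1,\dots,z_{i-1})M$.

\subsection{Coherent rings}
A module is \emph{coherent} if it is finitely generated and its finitely generated submodules are finitely presented. Thus a ring $R$ is coherent if and only if the module of relations of every finite tuple of elements of $R$ is finitely generated. We use the following standard facts (\cite[Chapters~2 and~4]{Gl89}).
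\begin{itemize}
\item[(C1)] An extension of two coherent modules is coherent.
\item[(C2)] Localizations of a coherent ring are coherent, and so are algebras over it that are finitely presented as modules.
\item[(C3)] A direct limit of coherent rings with flat transition maps is coherent.
\end{itemize}

\subsection{Primary and strongly primary domains}
Let $(R,\m)$ be a local domain that is not a field. It is \emph{primary} if every non-zero element divides a power of every element of $\m$, which means that $\dim R=1$. It is \emph{strongly primary} if every non-zero principal ideal contains a power of $\m$. Strongly primary domains are atomic, and one-dimensional local Mori domains are strongly primary (\cite[Subsection~2.4]{GGT21}).

\begin{lemma}\label{lem:one-element}
Let $(R,\m)$ be a one-dimensional local domain. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $R$ is coherent.
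\item[(b)] There is a non-zero $y\in\m$ such that the ring $R/yR$ is coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b) This follows from (C2).

(b) $\Rightarrow$ (a) A finitely presented $R/yR$-module is finitely presented over $R$, so $R/yR$ is a coherent $R$-module. As $y^iR/y^{i+1}R\cong R/yR$, the $R$-module $R/y^nR$ is coherent for every $n\in\N$, by (C1). A non-zero finitely generated ideal $I$ contains some $y^n$. Then $I/y^nR$ and $y^nR$ are finitely presented, and hence so is $I$.
\end{proof}

Let $F/k$ be a field extension such that $F\ne k$ and $k$ is algebraically closed in $F$. We set
\begin{equation}\label{eq:D}
V=F[Y]_{(Y)}\quad\text{and}\quad D=k+YV.
\end{equation}
Then $D$ is a local domain with maximal ideal $YV$ and quotient field $F(Y)$. If $a\in D$ and $aV=Y^nV$, then $Y^{n+1}V\subset aD$, whence $D$ is strongly primary. An element of $F(Y)$ that is integral over $D$ lies in $V$, and its residue is algebraic over $k$. Therefore $D$ is integrally closed. It is not a valuation domain, because $x\notin D$ and $x^{-1}\notin D$ for $x\in F\setminus k$.

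\section{Coherent domains with uncountable residue field}\label{sec:uncountable}

\subsection{The dimension inequality}
Coherence enters only through the next lemma, which is a standard L\"owenheim--Skolem argument.

\begin{lemma}\label{lem:flat-subring}
Let $R$ be a coherent local ring. Every countable subset of $R$ lies in a countable local subring $R_0$ such that $R$ dominates $R_0$ and is flat over $R_0$.
\end{lemma}

\begin{proof}
For every finite tuple of elements of $R$, fix a finite generating set of its module of relations. Close the given subset under the ring operations, under inversion of units of $R$, and under passing from a tuple to the coordinates of the chosen generators. This yields a countable local subring $R_0$ dominated by $R$. Suppose that $\sum_{i=1}^n r_iw_i=0$ with $r_i\in R_0$ and $w_i\in R$. Then $(w_1,\dots,w_n)$ is an $R$-linear combination of relations of $(r_1,\dots,r_n)$ that lie in $R_0^n$. So $R$ is flat over $R_0$ by the equational criterion (\cite[Theorem~7.6]{Ma86}).
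\end{proof}

\begin{theorem}\label{thm:inequality}
Let $(R,\m)$ be a coherent local domain with $\m\ne0$ whose residue field is uncountable. Let $T$ be a local overring that dominates $R$ and satisfies $\bigcap_{n\ge1}\m^nT=0$. If $\kappa(T)$ contains $s$ elements that are algebraically independent over $\kappa(R)$, then $\dim R\ge s+1$.
\end{theorem}

\begin{proof}
Take $x_1,\dots,x_s\in T$ whose residues are algebraically independent over $\kappa(R)$, and write $x_i=a_i/b$ with $a_i\in R$ and $0\ne b\in\m$. Let $(R_0,\m_0)$ be a subring as in Lemma~\ref{lem:flat-subring} that contains $a_1,\dots,a_s,b$, and set $k_0=\kappa(R_0)$. As $k_0$ is countable and $\kappa(R)$ is not, there are $\lambda_1,\dots,\lambda_s\in R$ whose residues are algebraically independent over $k_0$. We set
\[
W=T\otimes_{R_0}R,\qquad \mathfrak a=\m_0T,\qquad z_i=x_i\otimes1-1\otimes\lambda_i\in W .
\]
For a $T$-module $M$, consider the $W$-module $M_W=M\otimes_{R_0}R$. The functor $M\mapsto M_W$ is exact because $R$ is flat over $R_0$. The following claim is a variant of the local criterion of flatness.

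\begin{claim}\label{claim:regular}
Let $M$ be a $T$-module with $\mathfrak a^nM=0$ for some $n\in\N$. Then $z_1,\dots,z_s$ is weakly regular on $M_W$, and the natural map $M\to M_W/(z_1,\dots,z_s)M_W$ is injective.
\end{claim}

\begin{proof}
Suppose first that $n=1$, and set $C=R/\m_0R$, so that $M_W=M\otimes_{k_0}C$. In the local $k_0$-algebra $T/\mathfrak a$, every non-zero polynomial over $k_0$ takes a unit value at $(x_1,\dots,x_s)$. The same is true in $C$ at $(\lambda_1,\dots,\lambda_s)$. Hence $T/\mathfrak a$ and $C$ are algebras over the field $L=k_0(X_1,\dots,X_s)$, via $X_i\mapsto x_i$ and $X_i\mapsto\lambda_i$ respectively.

Since $M$ and $C$ are $L$-vector spaces, $M_W$ is a free module over $L\otimes_{k_0}L$, and $z_i$ acts on it as $X_i\otimes1-1\otimes X_i$. The ring $L\otimes_{k_0}L$ is a localization of a polynomial ring in $2s$ variables. In it these $s$ elements form a regular sequence, which generates the kernel of the multiplication map onto $L$. Thus $z_1,\dots,z_s$ is weakly regular on $M_W$, and
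\[
M_W/(z_1,\dots,z_s)M_W=M\otimes_LC .
\]
As $C\ne0$, the map $M\to M\otimes_LC$ is injective.

If $n>1$, we may assume by induction that the claim holds for $\mathfrak aM$ and for $M/\mathfrak aM$. The sequence
\[
0\to(\mathfrak aM)_W\to M_W\to(M/\mathfrak aM)_W\to0
\]
is exact. Applying the Snake Lemma $s$ times, we see that $z_1,\dots,z_s$ is weakly regular on $M_W$ and that the sequence remains exact modulo $(z_1,\dots,z_s)$. The injectivity for $M$ now follows from the injectivity for the two outer modules.
\end{proof}

For $0\le i\le s$, define the ideal
\[
J_i=\bigcap_{n\ge1}\big(\mathfrak a^nW+(z_1,\dots,z_i)W\big),
\]
so that $J_0\subset\dots\subset J_s$. We apply Claim~\ref{claim:regular} to the modules $M=T/\mathfrak a^n$, for which $M_W=W/\mathfrak a^nW$. Its first assertion shows that $z_i$ is a non-zero-divisor modulo $J_{i-1}$ for $1\le i\le s$. Its second assertion shows that the preimage of $J_s$ in $T$ is $\bigcap_n\mathfrak a^n$, which is zero because $\mathfrak a\subset\m T$. Hence no power of $b\otimes1$ lies in $J_s$, and there is a prime ideal $P_s\supset J_s$ of $W$ with $b\otimes1\notin P_s$.

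For $i=s,\dots,1$, choose a prime ideal $P_{i-1}\subset P_i$ that is minimal over $J_{i-1}$. A minimal prime ideal of any ring consists of zero-divisors, whence $z_i\in P_i\setminus P_{i-1}$. Let $\mathfrak p_i$ be the preimage of $P_i$ under the map $R\to W$, $r\mapsto1\otimes r$. Since $a_i,b\in R_0$, we have
\[
1\otimes b=b\otimes1\quad\text{and}\quad 1\otimes(a_i-\lambda_ib)=(b\otimes1)z_i .
\]
Therefore $a_i-\lambda_ib\in\mathfrak p_i\setminus\mathfrak p_{i-1}$ and $b\in\m\setminus\mathfrak p_s$. So $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_s\subsetneq\m$ is a chain of length $s+1$.
\end{proof}

\begin{corollary}\label{cor:noetherian}
Let $R$ be a coherent local domain of finite dimension with uncountable residue field, and let $T$ be a Noetherian local overring that dominates $R$. Then
\[
\dim T+\trdeg_{\kappa(R)}\kappa(T)\le\dim R .
\]
\end{corollary}

\begin{proof}
We may assume that $R$ is not a field. Let $\mathfrak n$ be the maximal ideal of $T$, let $u_1,\dots,u_d$ be a system of parameters of $T$, and set $T_1=T[u_2/u_1,\dots,u_d/u_1]$. Parameters are analytically independent (\cite[Theorem~14.5]{Ma86}), so $T_1/\mathfrak nT_1$ is a polynomial ring in $d-1$ variables over $\kappa(T)$. The localization of $T_1$ at $\mathfrak nT_1$ is a Noetherian local overring dominating $R$. By Krull's Intersection Theorem, we can apply Theorem~\ref{thm:inequality} to it.
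\end{proof}

\subsection{The question of Vasconcelos}
In dimension one we obtain the following positive answer.

\begin{corollary}\label{cor:vasconcelos}
Let $R$ be a one-dimensional coherent domain such that $R/\m$ is uncountable for every maximal ideal $\m$.
\begin{enumerate}
\item If $\mathfrak M$ is a maximal ideal of $\overline R$ and $\overline R_{\mathfrak M}$ is strongly primary, then $\overline R_{\mathfrak M}$ is a discrete valuation domain.
\item If $\overline R$ is a Mori domain, then it is a Dedekind domain.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Set $S=\overline R_{\mathfrak M}$, let $\mathfrak n$ be its maximal ideal, and set $\m=\mathfrak M\cap R$. Assume that $S$ is not a valuation domain, and pick a non-zero $x$ in the quotient field with $x\notin S$ and $x^{-1}\notin S$. As $S$ is local and integrally closed, every polynomial over $S$ that vanishes at $x$ has all its coefficients in $\mathfrak n$ (\cite[Theorem~67]{Ka74}). Thus $S[x]/\mathfrak nS[x]$ is a polynomial ring in one variable over $\kappa(S)$. The localization $T$ of $S[x]$ at $\mathfrak nS[x]$ dominates $R_\m$, and $\kappa(T)$ is transcendental over $\kappa(R_\m)$.

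Let $w\in T$ be non-zero, and choose a non-zero $a\in\mathfrak n$ with $aT\subsetneq wT$. Since $S$ is strongly primary, we have $\m^nT\subset aT$ for some $n$, whence $w\notin\m^nT$. Therefore $\bigcap_n\m^nT=0$, and Theorem~\ref{thm:inequality} gives $\dim R_\m\ge2$, a contradiction. So $S$ is an atomic valuation domain, and hence a discrete one.

2. The localizations of $\overline R$ at its maximal ideals are one-dimensional local Mori domains, so they are strongly primary. By part~1, $\overline R$ is a Pr\"ufer domain, and Pr\"ufer Mori domains are Dedekind.
\end{proof}

\section{Coherent domains with prescribed integral closure}\label{sec:countable}

Throughout this section, $F/k$, $V$, and $D$ are as in \eqref{eq:D}, and $F[Y,Y^{-1}]$ is graded by the degree in $Y$.

\subsection{Models}
Let $E$ be a field with $k\subset E\subset F$. An \emph{$E$-model} is a graded ring $G$ with $k[Y]\subset G\subset k+YE[Y]$ that has the following properties.
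\begin{itemize}
\item[(M1)] $G[Y^{-1}]=E[Y,Y^{-1}]$.
\item[(M2)] For every $\varphi\in E$, the element $Y\varphi$ is integral over $G$.
\item[(M3)] The ring $G/YG$ is coherent.
\end{itemize}
For example, $k[Y]$ is a $k$-model. If $G$ is an $E$-model, then (M2) implies that $k+YE[Y]$ is integral over $G$.

\begin{lemma}\label{lem:model}
Let $G$ be an $F$-model, and let $R$ be its localization at the maximal ideal $G\cap YF[Y]$. Then $R$ is a one-dimensional coherent local domain with residue field $k$, and $\overline R=D$.
\end{lemma}

\begin{proof}
We have $R\subset D$ and $\kappa(R)=k$, and $R$ has quotient field $F(Y)$ by (M1). As $D$ is integrally closed, it follows that $\overline R\subset D$.

For $\varphi\in F$, property (M2) gives $Y\varphi\in\overline R$ and $(Y\varphi)^2=Y\cdot Y\varphi^2\in Y\overline R$. Every maximal ideal of $\overline R$ lies over the maximal ideal of $R$, so it contains $Y$. Hence $YF[Y]$ lies in the Jacobson radical of $\overline R$, and the elements of $1+YF[Y]$ are units of $\overline R$. Every element of $YV$ has the form $f/g$ with $f\in YF[Y]$ and $g\in1+YF[Y]$. Thus $\overline R=D$, and in particular $\dim R=1$.

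Finally, $R/YR$ is a localization of $G/YG$. So $R$ is coherent by (M3), (C2), and Lemma~\ref{lem:one-element}.
\end{proof}

We build an $F$-model by passing through simple field extensions. The algebraic ones cause no difficulty.

\begin{lemma}\label{lem:algebraic}
Let $G$ be an $E$-model, and let $x\in F$ be algebraic over $E$. Then there is an $E(x)$-model $G'\supset G$ such that $G'/YG'$ is free over $G/YG$.
\end{lemma}

\begin{proof}
Let $Z^s+\alpha_1Z^{s-1}+\dots+\alpha_s$ be the minimal polynomial of $x$ over $E$. By (M1), there is $N\in\N$ with $Y^N\alpha_i\in G$ for all $i$. The minimal polynomial of $t=Y^Nx$ over $E(Y)$ has the coefficients $Y^{Ni}\alpha_i\in G$, so $G'=G[t]$ is a free $G$-module of rank $s$. Property (M1) for $G'$ is clear, and (M3) follows from (C2). If $\varphi\in E(x)$, then multiplying an equation of degree $n$ for $\varphi$ over $E$ by $Y^n$ shows that $Y\varphi$ is integral over $k+YE[Y]$. This gives (M2).
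\end{proof}

\subsection{Explicit construction for a transcendental extension}
The next proposition is the only step that needs countability.

\begin{proposition}\label{prop:transcendental}
Let $G$ be an $E$-model, where $E$ is countable, and let $x\in F$ be transcendental over $E$. Then there are an $E(x)$-model $G'\supset G$ and positive integers $n_0,n_1,\dots$ such that
\[
G'/YG'\cong(G/YG)[T_0,T_1,\dots]/(T_0^{n_0},T_1^{n_1},\dots)
\]
as $G/YG$-algebras. In particular, $G'/YG'$ is free over $G/YG$.
\end{proposition}

\begin{proof}
Write $E(x)=\{\varphi_0,\varphi_1,\dots\}$. We recursively construct $n_j\in\N$ and elements $t_j=\tau_jY^{\delta_j}$, with $\tau_j\in E(x)$ and $\delta_j\in\N$, such that the graded rings $B_j=G[t_0,\dots,t_j]$ satisfy the following conditions.
\begin{itemize}
\item[(i)] The assignment $T_i\mapsto t_i$ induces an isomorphism
\[
(G/YG)[T_0,\dots,T_j]/(T_0^{n_0},\dots,T_{j-1}^{n_{j-1}})\to B_j/YB_j .
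\]
\item[(ii)] If $j\ge1$, then $\varphi_{j-1}\in B_j[Y^{-1}]$, and $Y^2\varphi_{j-1}$ is integral over $B_j$.
\end{itemize}
We start with $t_0=xY$. Then $B_0$ is a polynomial ring over $G$, so (i) holds for $j=0$.

Suppose that $B=B_j$ has been constructed, and abbreviate $t=t_j$, $\tau=\tau_j$, $\delta=\delta_j$, and $\varphi=\varphi_j$. The ring $A=E[\tau_0,\dots,\tau_j]$ is a one-dimensional affine domain over $E$ with quotient field $E(x)$, and $B[Y^{-1}]=A[Y,Y^{-1}]$ by (M1). Write $\varphi=\beta/\alpha$ with $\alpha,\beta\in A$ and $\alpha\ne0$, and choose $\mu\in\N$ so large that
\[
a=\alpha Y^\mu\in YB\quad\text{and}\quad b=\beta Y^\mu\in B .
\]
Only finitely many maximal ideals of $A$ contain $\alpha$. Hence there is a monic polynomial $q\in k[Z]$ of degree at least $2$ such that $q(\tau)$ lies in each of those maximal ideals at which the residue of $\tau$ is algebraic over $k$. Set $p=q^{\mu+1}+1\in k[Z]$. Let $\mathfrak n$ be a maximal ideal of $A$ containing $\alpha$. If the residue of $\tau$ at $\mathfrak n$ is algebraic over $k$, then $p(\tau)\equiv1\pmod{\mathfrak n}$. Otherwise that residue is not a root of $p$. Consequently,
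\begin{equation}\label{eq:comaximal}
\alpha A+p(\tau)A=A .
\end{equation}
Now we define
\[
n_j=\deg p,\qquad \ell=\delta\deg q,\qquad e=a^\ell,\qquad c=p(\tau)Y^{\delta n_j},\qquad t_{j+1}=c/e .
\]
Since $p$ is monic, we have $c\in k[Y,t]$ and $c\equiv t^{n_j}\pmod{YB}$. In particular, $c\ne0$ by (i). The elements $e$ and $c$ are homogeneous of degrees $\ell\mu$ and $\delta n_j=\ell(\mu+1)$. So the exponent $\mu+1$ lifts $c$ just beyond $e$, and $t_{j+1}$ is homogeneous of degree $\delta_{j+1}=\ell$. By \eqref{eq:comaximal}, $e$ and $c$ generate the unit ideal of $A[Y,Y^{-1}]$.

\begin{claim}\label{claim:presentation}
We have $B_{j+1}\cong B[T]/(eT-c)$, and (i) holds for $j+1$.
\end{claim}

\begin{proof}
For non-zero elements $u,w$ of a domain, $u$ is a non-zero-divisor modulo $w$ if and only if $w$ is a non-zero-divisor modulo $u$. By (i), $B/YB$ is a polynomial ring in $t$, so $c$ is a non-zero-divisor modulo $Y$. Thus $Y$ is a non-zero-divisor modulo $c$, and $B/cB$ embeds in $A[Y,Y^{-1}]/(c)$, where $e$ is a unit. Hence $e$ is a non-zero-divisor modulo $c$, and $c$ is a non-zero-divisor modulo $e$.

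Let $f\in B[T]$ have degree $n\ge1$ and leading coefficient $f_n$, and suppose that $f(c/e)=0$. Then $f_nc^n\in eB$, whence $f_n\in eB$. Subtracting $(f_n/e)T^{n-1}(eT-c)$ lowers the degree of $f$. By induction, $f$ is a multiple of $eT-c$, which proves the first assertion. As $e\in YB$ and $c\equiv t^{n_j}\pmod{YB}$, it follows that
\[
B_{j+1}/YB_{j+1}\cong\big(B/(Y,t^{n_j})B\big)[T] . \qedhere
\]
\end{proof}

\begin{claim}\label{claim:integral}
Condition (ii) holds for $j+1$.
\end{claim}

\begin{proof}
We have $\tau_{j+1}=p(\tau)/\alpha^\ell$, and \eqref{eq:comaximal} gives $1\in\alpha^\ell A+p(\tau)A$. Therefore $\alpha^{-\ell}\in A+\tau_{j+1}A$, and so $\varphi\in A[\tau_{j+1}]\subset B_{j+1}[Y^{-1}]$.

Consider the finitely generated graded $E$-algebra $S=E[Y,t_0,\dots,t_j]$. It contains $B$, its degree zero part is $E$, and $S[Y^{-1}]=A[Y,Y^{-1}]$. A prime ideal of $S$ that contains $e$ and $c$ must therefore contain $Y$. It then contains $t_0,\dots,t_{j-1}$ by (i), and it contains $t_j$ because $c\equiv t_j^{n_j}\pmod{YB}$. Hence $S/(e,c)S$ has finite dimension over $E$. By the graded Nakayama Lemma, $S$ is a finite module over $E[e,c]$.

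The element $z=(Yb)^\ell\in S$ is homogeneous of degree $\ell(\mu+1)$. Taking a homogeneous component of an integral equation, we obtain
\[
z^s+h_1z^{s-1}+\dots+h_s=0,
\]
where $h_i$ is an $E$-linear combination of monomials $e^uc^w$ of degree $i\ell(\mu+1)$. Both $e$ and $c$ have degree at most $\ell(\mu+1)$, so $u+w\ge i$ in each such monomial. Thus
\[
e^uc^w/e^i=e^{u+w-i}\,t_{j+1}^w\in B_{j+1}.
\]
Dividing the equation by $e^s$ shows that $z/e=(Y\varphi)^\ell$ is integral over $E[e,t_{j+1}]$, and hence so is $Y\varphi$. If $g_1,g_2,\ldots\in E[e,t_{j+1}]$ are the coefficients of a monic equation for $Y\varphi$, in decreasing order of the powers, then $Yg_1,Y^2g_2,\dots$ are the coefficients of a monic equation for $Y^2\varphi$. Each $Y^ig_i$ is a sum of products of an element of $YE$ and an element of $B_{j+1}$, so it is integral over $B_{j+1}$ by (M2) for $G$. Therefore $Y^2\varphi$ is integral over $B_{j+1}$.
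\end{proof}

This completes the recursion. Set $G'=\bigcup_{j\ge0}B_j$, a graded ring between $G$ and $k+YE(x)[Y]$. By (ii), it satisfies (M1) for the field $E(x)$. It also satisfies (M2), because $(Y\varphi)^2=Y^2\varphi^2$ is integral over $G'$ for every $\varphi\in E(x)$. Passing to the limit in (i) gives the asserted description of $G'/YG'$. This ring is the union of the rings
\[
(G/YG)[T_0,\dots,T_j]/(T_0^{n_0},\dots,T_j^{n_j}),
\]
each of which is free of finite rank over the preceding one. So (M3) holds by (C2) and (C3).
\end{proof}

\subsection{Characterization of the ground field}
We can now prove our main result. The problem in \cite{GKL25} is the case $F=k(X)$.

\begin{theorem}\label{thm:main}
Let $F/k$ be a field extension such that $F\ne k$ and $k$ is algebraically closed in $F$, and let $D=k+YF[Y]_{(Y)}$. Consider the following statements.
\begin{enumerate}
\item[(a)] $D$ is the integral closure of a coherent domain.
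\item[(b)] $D$ is integral over a coherent subring.
\item[(c)] $k$ is countable.
\end{enumerate}
Then \textup{(a)} $\Rightarrow$ \textup{(b)} $\Rightarrow$ \textup{(c)}. If $\trdeg_kF\le\aleph_1$, then also \textup{(c)} $\Rightarrow$ \textup{(a)}.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) This is clear.

(b) $\Rightarrow$ (c) Let $R$ be a coherent subring over which $D$ is integral, and let $K$ be its quotient field. Then $R$ is one-dimensional and local with maximal ideal $\m=R\cap YV$, and $k$ is algebraic over $\kappa(R)$. The valuation ring $T=V\cap K$ dominates $R$, and $\bigcap_n\m^nT\subset\bigcap_nY^nV=0$. Since $F(Y)$ is algebraic over $K$, the field $F=\kappa(V)$ is algebraic over $\kappa(T)$. As $F$ is transcendental over $k$, it follows that $\kappa(T)$ is transcendental over $\kappa(R)$. If $k$ were uncountable, then so would be $\kappa(R)$, and Theorem~\ref{thm:inequality} would give $\dim R\ge2$.

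(c) $\Rightarrow$ (a) Suppose that $k$ is countable and $\trdeg_kF\le\aleph_1$. Then $|F|\le\aleph_1$, and we can write $F=\{x_\xi:\xi<\omega_1\}$, with repetitions allowed. For $\eta\le\omega_1$, set $E_\eta=k(x_\xi:\xi<\eta)$. This field is countable if $\eta<\omega_1$, and $E_{\omega_1}=F$.

We construct an increasing chain of $E_\eta$-models $G_\eta$, for $\eta\le\omega_1$, such that $G_\eta/YG_\eta$ is flat over $G_\xi/YG_\xi$ whenever $\xi\le\eta$. Set $G_0=k[Y]$. At successor steps, apply Lemma~\ref{lem:algebraic} or Proposition~\ref{prop:transcendental} to $G_\eta$ and $x_\eta$. At a limit ordinal $\eta$, set $G_\eta=\bigcup_{\xi<\eta}G_\xi$. Properties (M1) and (M2) pass to the union. The ring $G_\eta/YG_\eta$ is the direct limit of the rings $G_\xi/YG_\xi$ along flat maps, so it is flat over each of them, and it is coherent by (C3). Thus $G_{\omega_1}$ is an $F$-model, and Lemma~\ref{lem:model} finishes the proof.
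\end{proof}

\begin{example}\label{ex:fields}
Let $k$ be countable and $F=k(X)$. A single application of Proposition~\ref{prop:transcendental}, to $G=k[Y]$, gives a one-dimensional coherent local domain $R$ with
\[
\overline R=k+Yk(X)[Y]_{(Y)}\quad\text{and}\quad R/YR\cong k[T_0,T_1,\dots]/(T_0^{n_0},T_1^{n_1},\dots).
\]
Its overring $V$ violates the inequality of Corollary~\ref{cor:noetherian}, and $\overline R$ is strongly primary but not a valuation domain. So Theorem~\ref{thm:inequality}, Corollary~\ref{cor:noetherian}, and the first part of Corollary~\ref{cor:vasconcelos} fail over every countable field.

By contrast, $\C+Y\C(X)[Y]_{(Y)}$ is not integral over any coherent subring. It is the size of the residue field that matters here, rather than the size of the ring: under the Continuum Hypothesis, $\overline{\Q}+Y\C[Y]_{(Y)}$ is the integral closure of a coherent domain.
\end{example}

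\begin{remark}\label{rem:conductor}
Every coherent domain $(R,\m)$ with $\overline R=D$ has zero conductor, like the monoids with empty conductor in \cite[Theorem~3.12]{GGT21}. Otherwise $Y^nV\subset R$ for some $n$, which makes $R$ strongly primary. Take a non-zero $a\in\m$, let $r$ be minimal with $\m^r\subset aR$, and pick $w\in\m^{r-1}\setminus aR$. Then $\m=(aR:_Rw)$ is finitely generated by coherence. So $R$ is Noetherian by Cohen's Theorem, and $D$ is a Dedekind domain, a contradiction.
\end{remark}

Two natural variants lie outside the reach of our construction.

\begin{problem}
Let $k$ be a countable field that is algebraically closed in a proper extension $F$.

1. If $\trdeg_kF\ge\aleph_2$, can $k+YF[Y]_{(Y)}$ be the integral closure of a coherent domain? In particular, we do not know whether the Continuum Hypothesis is needed in Example~\ref{ex:fields}.

2. Can $k+YF[[Y]]$ be the integral closure of a coherent domain?
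\end{problem}

\end{document}
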